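# Consecutive sandpile waves on a Sierpinski gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the size of a wave of topplings changes from one wave to the next in the stationary sandpile on the Sierpinski gasket. A wave of size about $s$ is followed by one that is smaller by at least $t$ with probability of order $\min\{1,s^{d_B/D}t^{-z/D}\}$, where $d_B/D\approx0.288$ and $z/D\approx0.753$ are known in closed form. The same law holds for increases. The mean decrease therefore scales as $s^\alpha$ with $\alpha=\tau_w=\ln(9/5)/\ln3$. This disproves the conjecture $\alpha=0$, from which Daerden and Vanderzande obtained their avalanche exponent. We also find the scaling of all positive moments of the decrease, and rule out the scaling form proposed for consecutive waves. The avalanche exponent itself is only bounded from above.

## 1 Introduction

An avalanche in the Abelian sandpile [1] can be decomposed into waves [2]. A single wave is described exactly by a spanning forest, but an avalanche depends on the correlations between its waves. Priezzhev, Ktitarev and Ivashkevich [3] proposed to capture these by one exponent $\alpha$, which measures how fast waves shrink.

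Daerden and Vanderzande [4] applied this theory to the Sierpinski gasket. They derived the wave exponent $\tau_w$, conjectured $\alpha=0$ from simulations, and deduced the avalanche exponent $\tau=1+\tau_w$. With Priezzhev [5], they later corrected the last wave exponent and studied the joint law of two consecutive waves by scaling arguments. Recent rigorous work gives avalanche tails for special sources on hierarchical lattices [6] and the finiteness of avalanches on the square lattice [7]. We know of no derivation of $\alpha$ on the gasket.

Here we obtain, up to constant factors, the tail of the change in size between consecutive waves. The value of $\alpha$ follows from it. Section 2 recalls the model and the existing theory. Section 3 states the results, section 4 proves them, and section 5 discusses the consequences for avalanches.

## 2 Sandpiles, spanning trees and waves

Let $\Gamma_n$ be the gasket after $n$ iterations, with $\Gamma_0$ a triangle. It has $N=(3^{n+1}+3)/2$ sites. Each outer corner is joined to a sink $\omega$ by two edges, so all sites have degree four. Stable heights lie in $\{0,1,2,3\}$. A site with at least four grains topples by sending one along each edge. The stationary state is uniform on the recurrent configurations, whose number $Z$ is the number of spanning trees of $\Gamma_n\cup\{\omega\}$ [1,8].

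We need a flexible form of the burning algorithm [8–10]. Take a graph with some vertices designated as roots, and heights $0\le h(v)<\deg v$ at the others. Call $\deg v-h(v)$ the *need* of $v$. A fire starts from some of the roots, and the other roots never burn. Edges from burnt vertices to unburnt non-roots are examined one at a time, each at most once. Each examined edge delivers one grain, and a vertex burns when its need is met. The final burnt set does not depend on the order. A configuration is recurrent if the fire from all the roots burns everything.

Let the next edge be chosen by any rule that depends only on the history. Keeping the edges that ignite vertices gives a bijection from recurrent configurations to spanning forests with one root in each tree. Indeed, the history determines both the needs and the forest, and either of these determines the history. If the fire from one root is completed first, the tree of that root is the set it burns alone.

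Now add a grain at a uniformly chosen site $x$. A *wave* consists of one toppling of $x$ and all the topplings that follow while $x$ is held fixed. Let $\mathcal R_x$ be the set of recurrent configurations with roots $\omega$ and $x$. We use the following theorem of [2], given in rigorous form in [11].

*The waves of all avalanches started at $x$ from recurrent configurations correspond bijectively to $\mathcal R_x$, through the configuration that each wave leaves behind. The wave $W$ is the set of sites not burnt by the fire from $\omega$ alone.*

A wave has a successor exactly when it contains all four neighbours of $x$. The successor is then

$$W'=\text{the set burnt by the fire from }x\text{ alone}.$$

We use this definition of $W'$ for every element of $\mathcal R_x$, and put $\Delta s=|W|-|W'|$. The expected sum of a quantity $f$ over the waves of one avalanche is

$$\langle f\rangle=\frac1{NZ}\sum_x\sum_{h\in\mathcal R_x}f .$$

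We write $\langle f;E\rangle$ for the sum restricted to an event $E$, and $\langle E\rangle=\langle1;E\rangle$. If $f$ depends only on $x$ and $W$, we may sum over forests rooted at $\omega$ and $x$ instead, with $W$ the tree of $x$.

Set

$$\lambda=\frac{20+\sqrt{205}}{15},\qquad\gamma=\frac{3\lambda}5,\qquad D=\frac{\ln3}{\ln2},\qquad z=\frac{\ln\lambda}{\ln2},\qquad d_B=\frac{\ln\gamma}{\ln2}.$$

Here $z$ is the chemical dimension of spanning trees and $d_B$ is the dimension of the boundary of a wave [12]. The exponents predicted for waves [4] and last waves [5] are

$$\tau_w=\frac{\ln(9/5)}{\ln3}\approx0.535,\qquad\tau_{lw}=2-\frac zD\approx1.247 .$$

The exponent $\alpha$ is defined by $\overline{\Delta s}\sim s^\alpha$, where the average is over waves of size about $s$ with $\Delta s>0$.

## 3 Results for consecutive waves

Let $E_s$ be the event that $s/27<|W|\le s$ and that $W$ has a successor. Define

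$$P_s(\,\cdot\,)=\langle\,\cdot\cap E_s\rangle/\langle E_s\rangle .$$

The symbols $\lesssim$ and $\asymp$ denote bounds with constants independent of $n$, $s$, $t$ and of all levels introduced below.

**Theorem.** *There are $s_0$ and $c>0$ such that, for $s_0\le s\le N$ and $1\le t\le cs$, we have $\langle E_s\rangle\asymp s^{1-\tau_w}$ and*

$$P_s(\Delta s\ge t)\asymp P_s(\Delta s\le-t)\asymp\min\{1,\;s^{d_B/D}\,t^{-z/D}\}.\tag{1}$$

Taking $t=1$ shows that decreases and increases both have probability of order one. Since $\Delta s\le s$, summation of (1) gives all positive moments of the decrease:

$$\overline{(\Delta s)^q}\asymp\begin{cases}s^{\,q\,d_B/z},&0<q<z/D,\\ s^{\,d_B/D}\ln s,&q=z/D,\\ s^{\,q-1+\tau_w},&q>z/D.\end{cases}\tag{2}$$

We used the identity $(z-d_B)/D=1-\tau_w$. As $z/D<1$, the case $q=1$ gives

$$\boxed{\alpha=\tau_w=\frac{\ln(9/5)}{\ln3}}\tag{3}$$

The mean is dominated by rare events. Most waves change by at most a constant times $s^{d_B/z}\approx s^{0.383}$, while a fraction of order $s^{\tau_w-1}$ change by an amount comparable to $s$.

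In particular, $|W'|/|W|\to1$ in probability as $s\to\infty$. The form

$$P(s_{k+1}|s_k)\sim s_{k+1}^{-\beta}F(s_{k+1}/s_k),$$

proposed in [13] and applied to the gasket in [5], would give this ratio a spread of order one. It therefore cannot hold on the gasket.

## 4 Derivation of the exact results

Throughout, $\rho_j=(5/3)^j$ and $m$ is defined by $3^{m+2}\le2s<3^{m+3}$. Thus $m<n$ and $\rho_m\asymp s^{1-\tau_w}$.

The gasket consists of $3^{n-j}$ *cells* of level $j$, which are copies of $\Gamma_j$ meeting only at corners. Let $V_j$ be the set of all their corners. The remaining sites of a cell form its interior, and the three sites shared by its subcells are its midpoints. A cell is *cut* if it has corners both inside and outside $W$. Let $K_j$ be the number of cut cells of level $j$.

### 4.1 The boundary of a wave

Consider spanning forests of a cell in which every tree contains a corner. Their types are T (one tree), S (two trees, with a specified corner apart) and Q (three trees). Their numbers satisfy [12,14]

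$$T_{j+1}=6T_j^2S_j,\qquad S_{j+1}=7T_jS_j^2+T_j^2Q_j,\qquad Q_{j+1}=14S_j^3+12T_jS_jQ_j .$$

Starting from $(3,1,1)$, induction gives

$$T_j:S_j:Q_j=3:\rho_j:\rho_j^2 .\tag{4}$$

A *pattern* in a cell of level $j+r$ specifies the types of its subcells of level $j$. Each extra tree contributes one factor $\rho_j$ in (4). So, for bounded $r$, an acyclic pattern with $k$ trees is realised by

$$\asymp T_{j+r}\,\rho_j^{\,k-1}\quad\text{forests}.\tag{5}$$

Given the pattern, the forests in the subcells are independent and uniform within their types. Cut cells therefore form a branching process with types S and Q, as in [12,14]. By (4), its offspring law can be computed in $\Gamma_1$.

Let $W$ separate the corner $C$ from the corners $A,B$, and let $a,b,c$ be the midpoints opposite $A,B,C$. Each entry below lists the number of forests, followed by their total numbers of cut subcells of types S and Q.

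| Midpoints on the side of $C$ | Parent S | Parent Q |
|---|---|---|
| none | 21; 12, 9 | 24; 12, 12 |
| $a$ only, or $b$ only | 6; 12, 0 | 10; 14, 6 |
| $a$ and $b$ | 3; 6, 0 | 6; 6, 6 |
| $c$ and one of $a,b$ | 0 | 2; 6, 0 |
| all | 0 | 8; 10, 6 |
| total | 30; 30, 9 | 50; 48, 30 |

The mean matrix is $\begin{pmatrix}1&3/10\\24/25&3/5\end{pmatrix}$, with largest eigenvalue $\gamma>1$. Its entries are positive and the offspring numbers are bounded. After $\ell\ge1$ generations, each type therefore has mean $\asymp\gamma^\ell$, and the population has second moment $\lesssim\gamma^{2\ell}$.

For the lower bounds we use a convenient class of waves. In each cell of level $m+1$, select one subcell of level $m-1$ that has a midpoint of the large cell as a corner. Let $\mathcal C$ be the event that $x$ is in the interior of a selected subcell and that $W\cap V_{m-1}$ consists of its three corners. Then $W$ contains this subcell and lies in the interior of the large cell. Hence $\mathcal C\subset E_s$.

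**Lemma 1.** *For $0\le j\le m$,*

$$\langle|W|\le s\rangle\lesssim\rho_m,\qquad\langle K_j;|W|\le2s\rangle\lesssim\rho_j\lambda^{m-j}.\tag{6}$$

*For $j\le m-2$, let $K_j^Q$ count the cut cells of level $j$ and type Q in the forest. Summing over forests,*

$$\langle\mathcal C\rangle\asymp\rho_m,\qquad\langle K_j^Q;\mathcal C\rangle\gtrsim\rho_m\gamma^{m-j},\qquad\langle K_j^2;\mathcal C\rangle\lesssim\rho_m\gamma^{2(m-j)}.\tag{7}$$

*Proof.* Let $i$ be the largest level such that $W$ meets $V_i$. If $i<n$, then $W$ lies in the interior of one cell of level $i+1$. Fix this cell, the forest outside it, and the partition of its corners induced by the forest inside it. Removing the extra tree from the pattern, with this partition kept, produces spanning trees of the whole graph. By (5), there are $\lesssim\rho_iZ$ forests for each cell. If $i=n$, adding an edge from an outer corner in $W$ to $\omega$ shows that there are $\lesssim Z$ forests.

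The mean of $K_j$ over these forests is $\lesssim\gamma^{i-j}$ for $j\le i$, and $K_j=0$ for $j>i$. There are $\lesssim3^{n-i}$ cells, and $|W|\lesssim\min(3^i,3^m)$ choices of $x$. The two quantities in (6) are thus bounded by constants times

$$\sum_i\min(1,3^{m-i})\rho_i,\qquad\sum_{i\ge j}\min(1,3^{m-i})\rho_i\gamma^{i-j}.$$

Both sums are dominated by $i=m$, since $5/3<\lambda<3$.

For (7), delete from $\Gamma_2$ the three vertices of the selected triangle. What remains is connected, and stays connected when any one corner is deleted. Every partition of the corners therefore admits a pattern in which the selected triangle is an extra tree. By (5), there are $\asymp\rho_mZ$ suitable forests for each large cell, and each allows $\asymp3^m$ choices of $x$. Each pattern has at least one cut cell of level $m-1$, and boundedly many. The moment estimates for the branching process now give (7). ∎

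### 4.2 Two fires in one configuration

**Lemma 2.** *Let a connected graph have two roots $a,c$, and let $y$ be another vertex. Among its recurrent configurations, the number in which $y$ is burnt by each root alone equals the number in which it is burnt by neither. This number is at most the number of spanning trees.*

The inequality uses the joining argument of Bou-Rabee [7], with the staged burning of [10].

*Proof.* The number of configurations in which a given root burns $y$ is the number of forests joining $y$ to that root. These two numbers add up to the total, which proves the equality.

For the inequality, first complete the fire from $c$, and call the burnt set $H$. Let $\partial H$ be the set of non-roots outside $H$ that have a neighbour in $H$. Next run the fire from $a$, postponing all edges into $\partial H$. Finally examine the remaining edges.

Vertices burnt in the second stage received nothing from $H$, so $a$ burns them alone. If neither root burns $y$ alone, the forest path from $a$ to $y$ must therefore meet $\partial H$. Join its first vertex in $\partial H$ to $H$ by a prescribed edge. In the resulting spanning tree, this edge is the first one from the branch point of $a,c,y$ towards $c$. The map to spanning trees is thus injective. ∎

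A *state* of a cell is a recurrent configuration of its interior with the three corners as roots. There are $Q_j$ states. For a set $U$ of corners and a corner $v\notin U$, let $g(U,v)\in\{0,1,2\}$ be the number of neighbours of $v$ in the cell that are burnt by the fire from $U$. It is increasing in $U$. We use three notions.

- A state is *inert* if $g$ vanishes identically.
- The corner $B$ *depends on* $A$ if $g(U\cup\{A\},B)>g(U,B)$ for $U=\emptyset$ or $U=\{C\}$.
- A state is *decoupled along* $AB|C$ if no corner depends on a corner on the other side of this split.

**Lemma 3.** *At most $6S_j$ states are not inert. At most $6T_j$ states have $B$ depending on $A$ without being decoupled along $AB|C$.*

*Proof.* Regard the cell as a graph on its own, so that a corner which is not a root has need 1 or 2. If $g(\{A,C\},B)>0$, giving $B$ need 1 produces a recurrent configuration with roots $A,C$. There are $2S_j$ of those. Summing over the three corners proves the first claim.

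Suppose that $B$ depends on both $A$ and $C$. Then either $g(\{A\},B)$ and $g(\{C\},B)$ are both positive, or both are smaller than $g(\{A,C\},B)$. With a suitable need, $B$ is burnt by both roots in the first case and by neither in the second. Lemma 2 bounds the number of these states by $2T_j$. Discard them, and also the at most $2T_j$ states in which $A$ depends on both $B$ and $C$.

In the remaining states under consideration, $g(\{A\},B)>0$. Failure of decoupling then means that $g(\{A,B\},C)>0$ or $g(\{C\},A)>0$. Give the non-root corners need 1. The first case produces a recurrent configuration with the single root $A$, and the second one with the single root $C$. Each accounts for at most $T_j$ states. ∎

### 4.3 The upper bound

Call a site *changed* if it lies in $W\triangle W'$. Call a cell *exceptional* if it contains $x$ or an outer corner. There are at most five exceptional cells at each level.

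An exceptional cell is *bad* if one of its corners is changed. Any other cell is bad if it is cut and its state is not decoupled along the split of its corners by $W$. Let $B_j$ count the bad cells of level $j$, and put

$$Y_j=\sum_{i\le j}3^{i-j}B_i .$$

**Lemma 4.** *If $B_j=0$, no site of $V_j$ is changed, and $|W\triangle W'|\le6\cdot3^jY_j$.*

*Proof.* Let $\Lambda$ be either $V_i$, or the set of midpoints of a cell of level $i+1$ whose corners are unchanged. Suppose that no cell of level $i$ meeting $\Lambda$ is bad. We show that no site of $\Lambda$ is changed. Any changed site of $\Lambda$ would belong to two cells of level $i$, neither of them exceptional.

Suppose that $\Lambda$ meets $W'\setminus W$, and let $v$ be the first such site to burn in the fire from $x$. In either cell at $v$, the corners burnt earlier lie in $W$. If there are any, the cell is cut and hence decoupled. So neither cell delivers a grain to $v$, a contradiction.

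Suppose that $\Lambda$ meets $W\setminus W'$. Run the fire from $\omega$ and then release $x$, so that everything burns. Let $v$ be the first such site to burn. In either cell at $v$, let $U$ be the set of corners burnt earlier. Then $U\cap W\subset W'$, and $g(U,v)=g(U\cap W,v)$ by decoupling. The fire from $x$ alone therefore meets the need of $v$, again a contradiction.

Taking $\Lambda=V_j$ proves the first assertion. For a changed site $y$, take the largest $i<j$ such that a cell of level $i$ containing $y$ has a changed corner. Its parent has unchanged corners and a changed midpoint, so the parent has a bad subcell. A cell of level $i+1$ has at most $6\cdot3^i$ sites, which gives the bound. ∎

**Lemma 5.** *For $j\le m$, we have $\langle Y_j;|W|\le s\rangle\lesssim\lambda^{m-j}$.*

*Proof.* By Lemma 2, a given site is changed in at most $2Z$ elements of $\mathcal R_x$. Exceptional cells thus contribute at most $30$ to $\langle B_j\rangle$.

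Fix $x$ and a non-exceptional cell of level $j$. Burn from $\omega$ first and then from $x$, always giving priority to the edges of this cell. The configuration is determined by the forest outside the cell, the state of the cell, and its three corner heights, because these data suffice to replay the burning. There are at most $64$ choices of the corner heights.

Suppose that the cell is cut. Fix the outside forest and the type of the forest inside, which is Q or S. This fixes $W$ outside the interior of the cell.

For type Q there are $Q_j$ inside forests. A bad state is not inert, so there are at most $6S_j$ bad states.

For type S there are $S_j$ inside forests. Say that $A$ and $B$ are joined, with $B$ a descendant of $A$. Then $A$ and $C$ are ignited from outside the cell. Just before $A$ burns, no edge of the cell is waiting. Afterwards the fire reaches $B$ before any outside edge is examined, so $C$ cannot burn in between. Hence $B$ depends on $A$. Allowing both orientations, Lemma 3 leaves at most $12T_j$ bad states.

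In both cases (4) shows that the ratio of bad configurations to forests is $\lesssim1/\rho_j$. Changing the inside forest alters $|W|$ by at most $s$. By (6),

$$\langle B_j;|W|\le s\rangle\lesssim1+\rho_j^{-1}\langle K_j;|W|\le2s\rangle\lesssim\lambda^{m-j}.$$

Summing over levels, with $\lambda<3$, completes the proof. ∎

By Lemma 4, $|\Delta s|\ge3^j$ implies $Y_j\ge1/6$. Lemma 5 therefore gives

$$\langle|\Delta s|\ge t,\ E_s\rangle\lesssim(s/t)^{z/D}.$$

Lemma 1 gives $\langle E_s\rangle\asymp\rho_m$. Division proves the upper bounds in (1).

### 4.4 Cells that produce a large change

Split the corners of a cell into a pair and a single corner, and start a separate fire from each part. Let $\delta$ be the number of interior sites burnt by neither fire, minus the number burnt by both.

**Lemma 6.** *For all large $j$ and every split, $\gtrsim Q_j/\rho_j$ inert states have $\delta\ge3^{j-1}$. The same is true for $\delta\le-3^{j-1}$.*

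*Proof.* We assemble states from recurrent configurations of subcells in which some corners are not roots. Whenever a shared corner is a non-root in exactly one of its two subcells, we give it the need prescribed there. Besides inert states, we use the following pieces.

- A *tree piece* has one root. There are $T_j$ of them.
- A *gap piece* has roots $A,C$, is decoupled along $AB|C$, and has $B$ burnt by $A$ alone.
- A *gate* has roots $A,C$, and the fire from either root alone burns no neighbour of the other root. In an *OR gate*, each root alone burns $B$. In an *AND gate*, neither does.

**Counting gap pieces.** Let $G_j$ be their number. There are $S_j$ configurations with roots $A,C$ in which $A$ burns $B$. Since $B$ has two possible needs, Lemma 3 gives

$$G_j\ge S_j-12T_j=S_j(1-36/\rho_j).$$

Also $G_j\ge1$ for $j\ge2$: give the two neighbours of $C$ needs 3 and 4, and all other non-roots need 1. Hence $\prod_{j\ge2}G_j/S_j>0$.

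**Gates at level 2.** Give need 1 to $B$ and to the interiors of the subcells at $A$ and $C$. Give need 4 to the midpoint between $A$ and $C$, and need 2 to the other two midpoints. Three sites remain, in the subcell at $B$. Needs $1,1$ at the neighbours of $B$ and $4$ at the third site give an OR gate. Needs $2,4$ at the neighbours of $B$ and $2$ at the third site give an AND gate.

**Counting gates.** Let $p_j$ be the number of gates of one of the two kinds. A spanning tree of a cell of level $j+1$ has one of six patterns, each with two T subcells and one S subcell. The paths between the three corners of the cell branch in one of the T subcells.

Put a gate in that subcell, with its roots on the branches leading to $A$ and $C$. Put a tree piece and a gap piece in the other two subcells, with the gap matching the S type. Orient these pieces from $A$ and $C$ towards the gate, and from the gate towards $B$.

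The gap transmits nothing across its split, so the three branches communicate only through the gate. The result is therefore a gate of the same kind at level $j+1$.

Different patterns give different results. Tree pieces and gates are not decoupled along any split, and a gap piece is decoupled along exactly one, so the pattern can be recovered. Thus $p_{j+1}\ge6p_jT_jG_j$, that is,

$$\frac{p_{j+1}}{T_{j+1}}\ge\frac{p_j}{T_j}\,\frac{G_j}{S_j}.$$

It follows that $p_j\gtrsim T_j$ for both kinds of gate.

**The required states.** Consider the split $AB|C$ of a cell of level $j+3$, with its 27 subcells of level $j$. Eight subcells lie along the side $AC$. In the one at $A$, put a gate whose roots are on this side. In the other seven, put gap pieces that transmit along the side from $C$ towards the gate, with their apexes apart.

Let $\Omega$ be the set of subcell corners that are not on $AC$ and are different from $B$. It is connected in the coarse graph $\Gamma_3$. Fix a spanning tree of $\Omega$, oriented away from the apex of the gate. Fill each remaining subcell with a tree piece, a gap piece or an inert state, according as it contains two, one or no edges of this tree.

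The fire from all three corners burns everything. No corner receives a grain from the fire started at the other two, because the gate and the gaps block it. The assembled state is thus inert.

With the gate counted as type T, the pattern has two trees. By (4) and (5), we have constructed

$$\gtrsim T_{j+3}\rho_j\asymp Q_{j+3}/\rho_{j+3}$$

states with each kind of gate.

With an OR gate, both fires burn all of $\Omega$. With an AND gate, neither burns any of it. Eighteen subcells have all their corners in $\Omega$, and their interiors behave in the same way. Only the interiors of the other nine can contribute with the opposite sign. Each interior has the same number of sites, at least $3^j$. Hence $\delta\ge9\cdot3^j$ for an AND gate and $\delta\le-9\cdot3^j$ for an OR gate. ∎

### 4.5 The lower bound

Let $j\le m-2$ be large. On $\mathcal C$, no cut cell of level $j$ contains $x$. Let $L_j$ be the number of cut cells of level $j$ whose state is inert.

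An inert cell never delivers a grain to its corners. Outside such a cell, the configuration is therefore an arbitrary recurrent configuration of the graph with the cell's edges and interior removed, with the corner heights raised by two. The forests of this reduced graph are exactly the outside parts of forests in which the cell has type Q. The event $\mathcal C$ depends only on the outside part. Lemma 3 and (7) give

$$\langle L_j;\mathcal C\rangle\ge(1-6/\rho_j)\langle K_j^Q;\mathcal C\rangle\gtrsim\rho_m\gamma^{m-j}.$$

Let $\mathcal G=\mathcal C\cap\{Y_j\le1/72\}$. Lemma 5 gives $\langle\mathcal C\setminus\mathcal G\rangle\lesssim\lambda^{m-j}$. Since $L_j\le K_j$, the Cauchy–Schwarz inequality and (7) give

$$\langle L_j;\mathcal C\setminus\mathcal G\rangle\lesssim\rho_m\gamma^{m-j}\,(\lambda^{m-j}/\rho_m)^{1/2}.$$

Consequently there is a constant $\varepsilon>0$ such that

$$\langle L_j;\mathcal G\rangle\gtrsim\rho_m\gamma^{m-j}\qquad\text{whenever }\lambda^{m-j}\le\varepsilon\rho_m .\tag{8}$$

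On $\mathcal G$, Lemma 4 shows that no site of $V_j$ is changed and that $|W\triangle W'|\le3^{j-1}/4$. Choose an inert cut cell, and replace its state by one from Lemma 6 with a prescribed sign of $\delta$. The new configuration is recurrent and lies in $\mathcal C$. Outside the interior of the cell, $W$ and $W'$ are unaffected. The interior contributes exactly $\delta$ to $\Delta s$. Thus $\pm\Delta s\ge3^j/4$, with the prescribed sign.

The modified cell can be recognised, since it is the only cell of level $j$ with at least $3^{j-1}$ changed interior sites. Each new configuration therefore arises at most $Q_j$ times. Lemma 6 and (8) yield

$$\langle\pm\Delta s\ge3^j/4,\ E_s\rangle\gtrsim\rho_j^{-1}\langle L_j;\mathcal G\rangle\gtrsim\lambda^{m-j}.$$

Finally, take the smallest $j$ above the fixed threshold required in this subsection such that $3^j\ge4t$ and $\lambda^{m-j}\le\varepsilon\rho_m$. For large $s_0$ and small $c$, we have $j\le m-2$. Minimality gives

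$$\lambda^{m-j}\gtrsim\min\{\rho_m,(s/t)^{z/D}\}.$$

Division by $\langle E_s\rangle\asymp\rho_m$ proves the lower bounds in (1), and the theorem. ∎

## 5 Discussion and conclusions

The relations $\alpha+\tau=1+\tau_w$ and $n_w\sim s^{1-\alpha}$ used in [4], where $n_w$ is the number of waves, assume that successive waves shrink steadily. Equation (1) shows that expansions and contractions have tails of the same order. The conjecture $\tau=1+\tau_w$ thus loses both that assumption and its input $\alpha=0$.

Our forest counts also exclude the conjectured value directly. In the forests used for $\mathcal C$, choose $x$ instead to be a site of $W$ with a neighbour outside $W$. There are at least $K_0/2$ such sites, and each gives a last wave. Since an avalanche has at most one last wave,

$$\mathrm{Prob}(\text{more than }s/27\text{ distinct sites topple})\gtrsim3^{-m}\rho_m\gamma^m\asymp s^{z/D-1}.$$

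If the tail exponent $\tau$ exists, then $\tau\le2-z/D\approx1.247$, as the last wave exponent of [5] already suggests. This is well below the conjectured $1.535$. Moreover, the mean number of toppled sites is $\gtrsim N^{z/D}$, whereas the mean number of waves is $\asymp N^{1-\tau_w}$ by Lemma 1. The two quantities cannot be proportional.

We have not proved an upper bound on the avalanche tail, so the value of $\tau$ is not determined here. That would require control of correlations over many waves. Our estimates also leave constant factors unspecified. They do not describe the log-periodic amplitudes, or explain the numerical estimates of $\alpha$ obtained in [4] for $n\le8$.
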